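\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}

\title{Intersection theorems in every hypergraph\\ of given minimum positive co-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\h$ be an $r$-uniform hypergraph, on any number of vertices, with minimum positive co-degree at least $k$. We prove that a subhypergraph of $\h$ obeying an intersection, union or matching condition is never denser in $\h$ than the best example in the complete $r$-uniform hypergraph on $r+k-1$ vertices. This holds for all $r$ and $k$ and is best possible. In particular, for $k>r$ an intersecting subhypergraph has at most $\frac{r}{r+k-1}|\h|$ hyperedges. The theorems of Hilton--Milner and Ahlswede--Khachatrian, and the known cases of the Erd\H os matching conjecture, extend to $\h$ in the same way. When the classical extremal examples are kernel systems, we show that only kernel systems attain the bound in $\h$. The proof uses a generic projection in the exterior algebra.
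\end{abstract}

\section{Introduction}

A hypergraph is {\it $t$-intersecting} if any two of its hyperedges share at least $t$ vertices, and {\it intersecting} if this holds with $t=1$. By the theorem of Erd\H os, Ko and Rado~\cite{EKR}, when $n\geq 2r$ an intersecting hypergraph contains at most an $r/n$ fraction of the $r$-subsets of $[n]$. Ahlswede and Khachatrian~\cite{AK} found the corresponding fraction for all $n$, $r$ and $t$. Throughout, hypergraphs are finite and are identified with their sets of hyperedges.

Balogh, Lemons and Palmer~\cite{BLP} proposed the following parameter as a notion of minimum degree for hypergraphs.

\begin{defn}
For a non-empty $r$-uniform hypergraph $\h$, the \emph{co-degree} of an $(r-1)$-set is the number of hyperedges containing it. The \emph{minimum positive co-degree} $\delta^+_{r-1}(\h)$ is the smallest non-zero co-degree.
\end{defn}

They determined the largest intersecting hypergraph with $\delta^+_{r-1}\geq k$ when the number of vertices is large. Spiro~\cite{Sp} treated $t$-intersecting hypergraphs, and Frankl and Wang~\cite{FW} reduced the number of vertices needed. The problem in~\cite{BLP} concerns $k\leq r$ because, as observed there, a hypergraph $\h$ with $\delta^+_{r-1}(\h)>r$ is never intersecting. For $\h=\binom{[n]}{r}$ this inequality reads $n\geq 2r$, which is exactly the hypothesis of the Erd\H os--Ko--Rado theorem. One is led to ask how much of the classical theory depends only on the co-degrees of the ambient hypergraph.

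Ambient hypergraphs other than the complete one have been studied mainly through hereditary families. Chv\'atal's conjecture on the non-uniform problem was recently proved by Chang, Liu and Liu~\cite{CLL1}. For the uniform problem, let $\h$ consist of the $r$-sets of a hereditary family whose maximal members have size at least $n$, so that $\delta^+_{r-1}(\h)\geq n-r+1$. Extending a conjecture of Holroyd and Talbot~\cite{HT}, Borg~\cite{Bo} conjectured that for $n\geq 2r$ some star is a largest intersecting subhypergraph of $\h$. Woodroofe~\cite{Wo} and Seyed Fakhari~\cite{SF} proved cases of this by algebraic shifting, under assumptions on the depth of the complex. Kupavskii~\cite{Ku} proved it, together with its $t$-intersecting version, for $n\geq Ctr\log^2 r$.

We show that the classical density bounds depend only on the co-degrees, with no loss in any parameter. The result covers the following class of problems.

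\begin{defn}
For a sequence $\mathbf A=(A_1,\dots,A_s)$ of finite sets, with repetitions allowed, put
\[
D_m(\mathbf A)=\max_{|X|\leq m}\ \sum_{i=1}^s|A_i\cap X|,
\]
the sum of its $m$ largest vertex degrees. A sequence $\mathbf h=(h_1,\dots,h_s)$ is \emph{at least as loose} as $\mathbf A$, written $\mathbf h\preceq\mathbf A$, if $|h_i|=|A_i|$ for all $i$ and $D_m(\mathbf h)\leq D_m(\mathbf A)$ for all $m$.

An \emph{overlap condition} $\PP$ is specified by a collection of forbidden sequences of $r$-sets. An $r$-uniform hypergraph \emph{satisfies} $\PP$ if no sequence of its hyperedges is at least as loose as a forbidden one. We write $\ex(n,\PP)$ for the largest size of such a hypergraph on $[n]$, and call those of this size \emph{extremal}.
\end{defn}

We have $|\bigcap A_i|\geq m$ exactly when $D_m(\mathbf A)=sm$, and $|\bigcup A_i|\leq m$ exactly when $D_m(\mathbf A)=\sum|A_i|$. Hence
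\begin{equation}\label{loose}
\mathbf h\preceq \mathbf A\quad\Longrightarrow\quad \Big|\bigcap h_i\Big|\leq\Big|\bigcap A_i\Big|\quad\text{and}\quad\Big|\bigcup h_i\Big|\geq\Big|\bigcup A_i\Big|.
\end{equation}
So each of the following is an overlap condition: any $s$ hyperedges have at least $t$ common vertices; any $s$ hyperedges cover at most $q$ vertices; there are no $s+1$ pairwise disjoint hyperedges. Any combination of these is one as well. Here is our main theorem.

\begin{thm}\label{main}
Let $r,k\geq1$ and put $n=r+k-1$. Let $\h$ be an $r$-uniform hypergraph with $\delta^+_{r-1}(\h)\geq k$. If $\F\subseteq\h$ satisfies an overlap condition $\PP$, then
\[
\frac{|\F|}{|\h|}\leq\frac{\ex(n,\PP)}{\binom nr}.
\]
\end{thm}

The hypergraph $\h=\binom{[n]}r$ shows that the bound is sharp for every $r$, $k$ and $\PP$. Note that $n$ is not the number of vertices of $\h$. Averaging over complete subhypergraphs cannot give the theorem, as $\h$ need not contain one even on $r+1$ vertices.

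To describe equality we extend a term from~\cite{BLP}. A {\it kernel system} in $\h$ is a subhypergraph of the form
\[
\K(\h,Y,m)=\{h\in\h:|h\cap Y|\geq m\}.
\]
When $\h=\binom{[n]}r$ we write $\K_n(Y,m)$. A vertex is an {\it apex} of $\h$ if it lies in exactly $\frac rn|\h|$ hyperedges. We will see that this is the largest possible degree.

\begin{thm}\label{equality}
In the setting of Theorem~\ref{main}, suppose that $0<\ex(n,\PP)<\binom nr$ and that every extremal hypergraph on $[n]$ is a kernel system. If $\F$ attains the bound, then there are an extremal $\K_n(K,m)$ and a set $Y$ with $\F=\K(\h,Y,m)$. Moreover, either $Y$ consists of $|K|$ apexes, or its complement consists of $n-|K|$ apexes.
\end{thm}

The principal special case is a complete intersection theorem for arbitrary $\h$.

\begin{thm}\label{complete}
Let $1\leq t\leq r$ and $k\geq r-t+2$, and put $n=r+k-1$. If $\h$ is $r$-uniform with $\delta^+_{r-1}(\h)\geq k$ and $\F\subseteq\h$ is $t$-intersecting, then
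\[
\frac{|\F|}{|\h|}\leq\max_{0\leq i\leq r-t}\frac{|\K_n([t+2i],t+i)|}{\binom nr}.
\]
For $t=1$ the right-hand side equals $r/(r+k-1)$. Unless $(t,k)=(1,r+1)$, equality implies that $\F=\K(\h,Y,t+i)$ for some $i$ and some set $Y$ of $t+2i$ vertices.
\end{thm}

Equality also occurs in hypergraphs that are not complete. For example, take a sunflower of $n$-sets whose core has fewer than $r$ vertices, and let $\h$ consist of all $r$-subsets of its members. If $Y$ lies in the core, then $\K(\h,Y,m)$ has the same density as the corresponding kernel system on $[n]$.

Our proof sends the vertices of $\h$ to generic vectors in $\R^n$ and the hyperedges to wedge products. This technique goes back to Lov\'asz~\cite{Lo}, and passing to leading monomials is the idea behind Kalai's algebraic shifting~\cite{Ka}. The closest earlier work is that of Scott and Wilmer~\cite{SW}, who combined projections and leading monomials to obtain exterior versions of the Erd\H os--Ko--Rado and Ahlswede--Khachatrian bounds. The case of Lemma~\ref{rank} in which $\h$ is complete, and the case $s=2$ of Lemma~\ref{lift}, are essentially in their work. The main new point is that a co-degree condition alone controls the rank of every subhypergraph.

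Theorem~\ref{main} is proved in Section~\ref{sec-main} and Theorem~\ref{equality} in Section~\ref{sec-eq}. Section~\ref{sec-app} contains Theorem~\ref{complete} and further consequences. The Appendix gives a version for partite hypergraphs, where bounded co-degrees already suffice.

Our bounds compare $\F$ with $\h$ and not with the largest star of $\h$, so they do not settle Borg's conjecture. It is natural to ask whether $\delta^+_{r-1}(\h)>r$ already forces some star to be a largest intersecting subhypergraph. We also note that for $s\leq r-2$ the minimum positive degree of $s$-sets, suggested in~\cite{BLP}, cannot replace the co-degree in Theorem~\ref{main}. Indeed, it is arbitrarily large in a full star on many vertices.

\section{Proof of Theorem~\ref{main}}\label{sec-main}

For $0\leq r\leq n$, call a non-empty $r$-uniform hypergraph $\h$ an {\it $n$-host} if $r=0$ or $\delta^+_{r-1}(\h)\geq n-r+1$. For a vertex $v$ write
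\[
\h/v=\{h\setminus\{v\}:v\in h\in\h\}\qquad\text{and}\qquad \h-v=\{h\in\h:v\notin h\}.
\]
We begin with the combinatorial facts that we need. The degree bound below is a local LYM inequality; for hereditary families it appears in~\cite{Ku}.

\begin{prop}\label{host}
Let $\h$ be an $r$-uniform $n$-host with $0<r<n$, and let $v$ be a vertex of positive degree. Then $\h/v$ and $\h-v$ are $(n-1)$-hosts, and $|\h/v|\leq\frac rn|\h|$. If $v$ is an apex, then
\begin{itemize}
\item[$(*)$] every $(r-1)$-set $S$ of positive co-degree with $v\notin S$ has co-degree exactly $n-r+1$, and $S\cup\{v\}\in\h$.
\end{itemize}
\end{prop}

\begin{proof}
Co-degrees in $\h/v$ are co-degrees in $\h$, and $(n-1)-(r-1)+1=n-r+1$. Deleting $v$ lowers the co-degree of a set avoiding $v$ by at most one, and $\h-v$ is non-empty as $n-r+1\geq2$. So both hypergraphs are $(n-1)$-hosts.

Count the pairs $(h,h')$ of hyperedges with $v\in h$, $v\notin h'$ and $h\setminus\{v\}\subset h'$. Each $h$ containing $v$ is in at least $n-r$ pairs, and each $h'$ avoiding $v$ is in at most $r$. Thus $(n-r)|\h/v|\leq r(|\h|-|\h/v|)$, which is the degree bound. If equality holds, then every $h\setminus\{v\}$ has co-degree $n-r+1$, and $v$ can replace every vertex of every $h'$. This gives $(*)$.
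\end{proof}

Fix a finite ordered vertex set $V$. For a map $f:V\to\R^n$ and a set $h=\{v_1<\dots<v_r\}$, put $f_h=f(v_1)\wedge\dots\wedge f(v_r)\in\bigwedge^r\R^n$, with $f_\emptyset=1$. For a uniform hypergraph $\F$ on $V$ define
\[
U_f(\F)=\operatorname{span}\{f_h:h\in\F\}\qquad\text{and}\qquad\rk_n(\F)=\max_f\dim U_f(\F).
\]
The maps attaining this maximum form a non-empty Zariski-open set, since they are those for which some minor of a given order is non-zero. There are finitely many hypergraphs on $V$, so the maps that attain the maximum for all of them also form a non-empty Zariski-open set. We call these maps {\it generic}.

\begin{lemma}\label{rank}
If $\h$ is an $r$-uniform $n$-host and $\F\subseteq\h$, then
\[
\rk_n(\F)\geq\frac{|\F|}{|\h|}\binom nr.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that $\F\neq\emptyset$. If $r=0$ or $r=n$, then $\rk_n(\F)=1=\binom nr$. So let $0<r<n$ and put $\alpha=|\F|/|\h|$.

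The degrees of $\F$ sum to $r|\F|$ and those of $\h$ sum to $r|\h|$. Hence there is a vertex $v$ of positive degree in $\h$ with $|\F/v|\geq\alpha|\h/v|$. Put
\[
p=\frac{|\h/v|}{|\h|},\qquad\alpha_1=\frac{|\F/v|}{|\h/v|},\qquad\alpha_0=\frac{|\F-v|}{|\h-v|}.
\]
Proposition~\ref{host} gives $p\leq r/n$. Since $\alpha=p\alpha_1+(1-p)\alpha_0$, we have $\alpha_0\leq\alpha\leq\alpha_1$.

Take a generic map $g:V\setminus\{v\}\to\R^{n-1}$ and extend it to $f:V\to\R^n$ by $f(v)=e_n$. Then
\[
U_f(\F)=\big(e_n\wedge U_g(\F/v)\big)\oplus U_g(\F-v).
\]
The single map $g$ attains both $\rk_{n-1}(\F/v)$ and $\rk_{n-1}(\F-v)$. By Proposition~\ref{host} the inductive hypothesis applies to both, so
\begin{equation}\label{step}
\begin{split}
\rk_n(\F)&\geq\rk_{n-1}(\F/v)+\rk_{n-1}(\F-v)\\
&\geq\alpha_1\binom{n-1}{r-1}+\alpha_0\binom{n-1}{r}
=\Big(\alpha+\Big(\frac rn-p\Big)(\alpha_1-\alpha_0)\Big)\binom nr.
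\end{split}
\end{equation}
The last expression is at least $\alpha\binom nr$.
\end{proof}

Next we turn $U_f(\F)$ back into a hypergraph. Let $e_A$, for $A\in\binom{[n]}r$, be the standard basis of $\bigwedge^r\R^n$, and give $A$ the weight $\omega(A)=\sum_{j\in A}2^j$. The {\it leading set} of a non-zero vector $\sum c_Ae_A$ is the set $A$ of least weight with $c_A\neq0$. Let $\F^f\subseteq\binom{[n]}r$ consist of the leading sets of the non-zero vectors of $U_f(\F)$. By Gaussian elimination,
\[
|\F^f|=\dim U_f(\F).
\]

\begin{lemma}\label{lift}
Let $f:V\to\R^n$ be any map and let $\F_1,\dots,\F_s$ be uniform hypergraphs on $V$. For every choice of $A_i\in\F_i^f$ there are $h_i\in\F_i$ with $(h_1,\dots,h_s)\preceq(A_1,\dots,A_s)$.
\end{lemma}

\begin{proof}
Let $r_i=|A_i|$, let $d_j$ be the number of indices $i$ with $j\in A_i$, and put $R=\sum_i r_i=\sum_j d_j$. Let $E$ be the $R$-dimensional real vector space with basis $e_{j,\ell}$, where $j\in[n]$ and $1\leq\ell\leq d_j$. For $\ell,i\in[s]$ define linear maps $\pi_\ell,\psi_i:\R^n\to E$ by
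\[
\pi_\ell(e_j)=\begin{cases}e_{j,\ell}&\text{if }\ell\leq d_j,\\0&\text{otherwise,}\end{cases}
\qquad\qquad\psi_i=\sum_{\ell=1}^s i^{\ell-1}\pi_\ell.
\]
Extend each $\psi_i$ to exterior powers. For $u_i\in\bigwedge^{r_i}\R^n$ consider the multilinear expression
\[
\Phi(u_1,\dots,u_s)=\psi_1(u_1)\wedge\dots\wedge\psi_s(u_s)\in\textstyle\bigwedge^RE.
\]

We first evaluate $\Phi$ on basis vectors. We have $\Phi(e_{B_1},\dots,e_{B_s})\neq0$ exactly when the $R$ vectors $\psi_i(e_j)$ with $j\in B_i$ are linearly independent. For fixed $j$ these vectors lie in the $d_j$-dimensional block spanned by the $e_{j,\ell}$. By the Vandermonde determinant, any $d_j$ of $\psi_1(e_j),\dots,\psi_s(e_j)$ form a basis of that block. Thus the value is non-zero exactly when every $j$ lies in $d_j$ of the sets $B_i$. This holds for $(B_i)=(A_i)$, and it always implies $\sum\omega(B_i)=\sum\omega(A_i)$.

Now choose $u_i\in U_f(\F_i)$ with leading set $A_i$ and expand $\Phi(u_1,\dots,u_s)$ in the standard bases. Every term other than $(A_1,\dots,A_s)$ has larger total weight and so vanishes. Hence $\Phi(u_1,\dots,u_s)\neq0$. By multilinearity there are $h_i\in\F_i$ with $\Phi(f_{h_1},\dots,f_{h_s})\neq0$. That is, the $R$ vectors $\psi_i(f(v))$ with $v\in h_i$ are linearly independent.

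Let $X$ be a set of at most $m$ vertices and let $L$ be the span of $f(X)$. Those of our vectors with $v\in X$ lie in $\sum_\ell\pi_\ell(L)$. As $\pi_\ell$ has rank $|\{j:d_j\geq\ell\}|$, we obtain
\[
\sum_{i=1}^s|h_i\cap X|\leq\sum_{\ell=1}^s\dim\pi_\ell(L)\leq\sum_{\ell=1}^s\min\big\{m,\,|\{j:d_j\geq\ell\}|\big\}.
\]
The right-hand side is the sum of the $m$ largest $d_j$, which is $D_m(A_1,\dots,A_s)$.
\end{proof}

Taking $\F^*=\F^f$ for one generic map $f$, we obtain from the two lemmas a transference statement that applies to several hosts at once.

\begin{thm}\label{transfer}
Fix $n$ and $V$. To every $r$-uniform hypergraph $\F$ on $V$ with $r\leq n$ one can assign a hypergraph $\F^*\subseteq\binom{[n]}r$ so that the following hold.
\begin{enumerate}
\item[(1)] If $\F$ is contained in an $n$-host $\h$, then $|\F^*|/\binom nr\geq|\F|/|\h|$.
\item[(2)] For all $\F_1,\dots,\F_s$ and all $A_i\in\F_i^*$ there are $h_i\in\F_i$ with $(h_1,\dots,h_s)\preceq(A_1,\dots,A_s)$.\qed
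\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
The relation $\preceq$ is transitive, so (2) shows that $\F^*$ satisfies $\PP$. Therefore $|\F^*|\leq\ex(n,\PP)$. As $\h$ is an $n$-host, (1) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{equality}}\label{sec-eq}

We need one observation about kernel systems in complete hypergraphs.

\begin{lemma}\label{degrees}
Suppose that $\G=\K_n(K,m)$ is neither empty nor complete. Then the vertices of $K$ have degree above the average degree of $\G$, and all other vertices have degree below it. Moreover, $\G$ determines $K$ and $m$.
\end{lemma}

\begin{proof}
There are $r$-sets $B\in\G$ and $B'\notin\G$ with $B'=(B\setminus\{j\})\cup\{j'\}$. Necessarily $j\in K$, $j'\notin K$ and $|B\cap K|=m$. Replacing $j'$ by $j$ maps the hyperedges containing $j'$ but not $j$ injectively to those containing $j$ but not $j'$, and $B$ is not in the image. So $j$ has larger degree than $j'$. Degrees are constant on $K$ and on its complement, which proves the first assertion and determines $K$. Finally, $m$ is the least value of $|A\cap K|$ for $A\in\G$.
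\end{proof}

\begin{proof}[Proof of Theorem~\ref{equality}]
As $\binom nr\geq2$, we have $0<r<n$. Let $X$ be the set of all apexes of $\h$ and put $a=|X|$. The degrees sum to $r|\h|$, so $a\leq n$. If $a=n$, then all hyperedges lie in $X$, property $(*)$ gives $\h=\binom Xr$, and the conclusion holds by hypothesis. Assume from now on that $a<n$.

For $J\subseteq X$ put $\h_J=\{h\setminus X:h\in\h,\ h\cap X=J\}$, and define $\F_J$ in the same way. Put $b_J=\binom{n-a}{r-|J|}$ and call $J$ {\it admissible} if $b_J>0$.

\begin{claim}\label{trace}
For every $J\subseteq X$ we have $|\h_J|/|\h|=b_J/\binom nr$. If $J$ is admissible, then $\h_J$ is an $(n-a)$-host.
\end{claim}

\begin{proof}
Let $|J|<r$ and $x\in X\setminus J$, and write $J'=J\cup\{x\}$. Count the pairs $(h,h')$ of hyperedges with $h\cap X=J'$, $h'\cap X=J$ and $h\setminus\{x\}\subset h'$. By $(*)$, the set $h\setminus\{x\}$ has exactly $k$ extensions, and exactly $a-|J|$ of them use a vertex of $X$. Also by $(*)$, the vertex $x$ can replace any of the $r-|J|$ vertices of $h'\setminus X$. Therefore
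\begin{equation}\label{rec}
(k-a+|J|)\,|\h_{J'}|=(r-|J|)\,|\h_J|.
\end{equation}
If $r-|J|>n-a$, then $J\neq X$ and $k-a+|J|\leq0$, so $\h_J$ is empty. It is also empty if $|J|>r$. Thus only admissible sets contribute to $|\h|$.

The numbers $b_J$ also satisfy \eqref{rec}. The admissible sets are those with
\[
\max\{0,r-n+a\}\leq|J|\leq\min\{r,a\}.
\]
If $a>0$, this range includes at least two sizes, so the admissible sets are connected under adding and removing single vertices. Hence $|\h_J|/b_J$ is constant on them, and $\sum_Jb_J=\binom nr$ gives the first assertion. For the second, positive co-degrees in $\h_J$ are at least $k-(a-|J|)=(n-a)-(r-|J|)+1$.
\end{proof}

\begin{claim}\label{noapex}
If $0<r-|J_0|<n-a$, then the $(n-a)$-host $\h_{J_0}$ has no apex.
\end{claim}

\begin{proof}
Fix $v\notin X$. For admissible $J$ let $q_J$ be the fraction of hyperedges of $\h_J$ containing $v$. Repeat the count above for the pairs with $v\in h$ and divide by \eqref{rec}. For admissible $J$ and $J'=J\cup\{x\}$ this gives
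\[
(r-|J|)\,q_{J'}=(r-|J|-1)\,q_J.
\]
The admissible sets of size less than $r$ are again connected. Indeed, if $J_0=\emptyset$ they are closed under taking subsets, and otherwise they include the two sizes $|J_0|-1$ and $|J_0|$. So there is a $\theta$ with $q_J=\theta(r-|J|)$ for all admissible $J$, the case $|J|=r$ being trivial. By Claim~\ref{trace},
\[
\frac{|\h/v|}{|\h|}=\theta\sum_J\frac{(r-|J|)\,b_J}{\binom nr}=\theta(n-a)\frac rn.
\]
If $v$ were an apex of $\h_{J_0}$, then $\theta=1/(n-a)$. Then $v$ would be an apex of $\h$, contrary to $v\notin X$.
\end{proof}

For admissible $J$ put $\alpha_J=|\F_J|/|\h_J|$. Identify $X$ with $[a]\subset[n]$. Given a generic map $g$ from $V\setminus X$ to the span of $e_{a+1},\dots,e_n$, extend it to $f:V\to\R^n$ by $f(x)=e_x$ for $x\in X$. Then $U_f(\F)=\bigoplus_Je_J\wedge U_g(\F_J)$, where different summands involve different basis vectors. Hence
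\begin{equation}\label{split}
\F^f=\{J\cup B: J\text{ admissible},\ B\in\F_J^g\}.
\end{equation}
By Lemma~\ref{lift}, $\F^f$ satisfies $\PP$. By Lemma~\ref{rank} and Claim~\ref{trace},
\[
\ex(n,\PP)\geq|\F^f|=\sum_J\rk_{n-a}(\F_J)\geq\sum_J\alpha_Jb_J=\frac{|\F|}{|\h|}\binom nr=\ex(n,\PP).
\]
So $\rk_{n-a}(\F_J)=\alpha_Jb_J$ for every admissible $J$. Moreover, for every generic $g$ the hypergraph $\F^f$ is extremal, and hence is a kernel system.

\begin{claim}\label{zeroone}
Every $\alpha_J$ is $0$ or $1$.
\end{claim}

\begin{proof}
Suppose that $0<\alpha_J<1$, and put $n'=n-a$ and $r'=r-|J|$. As $\alpha_Jb_J$ is an integer, we have $b_J\geq2$, so $0<r'<n'$. Choose $v$ as in the proof of Lemma~\ref{rank}, applied to $\F_J\subseteq\h_J$. Equality holds throughout \eqref{step}, and Claim~\ref{noapex} gives $p<r'/n'$. It follows that $\alpha_0=\alpha_1=\alpha_J$ and
\[
\rk_{n'-1}(\F_J-v)=\alpha_J\binom{n'-1}{r'}.
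\]

A generic map stays generic when composed with an invertible linear map, so there are generic maps $g$ with $g(v)=e_n$. They form a non-empty Zariski-open subset of the maps with $g(v)=e_n$. We may therefore also require that the map $\bar g$ on $V\setminus(X\cup\{v\})$, obtained by deleting the last coordinate, is generic.

Every set avoiding $n$ has smaller weight than every set containing $n$. Hence the members of $\F_J^g$ that avoid $n$ are the leading sets of the image of $U_g(\F_J)$ under $e_n\mapsto0$. This image is $U_{\bar g}(\F_J-v)$. So exactly $\alpha_J\binom{n'-1}{r'}$ of the $\alpha_J\binom{n'}{r'}$ hyperedges of $\F_J^g$ avoid $n$. In other words, the degree of $n$ in $\F_J^g$ equals the average degree. But \eqref{split} shows that $\F_J^g$ is a kernel system on $[n]\setminus X$, and it is neither empty nor complete. This contradicts Lemma~\ref{degrees}.
\end{proof}

Now fix a generic $g$ and write $\F^f=\K_n(K,m)$. By Claim~\ref{zeroone}, a hyperedge of $\h$ lies in $\F$ exactly when its intersection $J$ with $X$ has $\alpha_J=1$. The same rule decides whether an $r$-subset of $[n]$ lies in $\F^f$. In particular, all vertices of $[n]\setminus X$ have the same degree in $\F^f$. By Lemma~\ref{degrees}, either $K\subseteq X$ or $[n]\setminus K\subseteq X$. In the first case $\F=\K(\h,K,m)$. In the second case, put $Z=[n]\setminus K$. The rule then reads $|J\cap Z|\leq r-m$, so $\F=\K(\h,V\setminus Z,m)$.
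\end{proof}

\section{Consequences for classical problems}\label{sec-app}

We first deduce Theorem~\ref{complete}. The theorem of Ahlswede and Khachatrian~\cite{AK} states that for $n>2r-t$, one of the hypergraphs $\K_n([t+2i],t+i)$ with $0\leq i\leq r-t$ is a largest $t$-intersecting subhypergraph of $\binom{[n]}r$. Unless $t=1$ and $n=2r$, every largest one is isomorphic to one of these.

\begin{proof}[Proof of Theorem~\ref{complete}]
The assumption on $k$ says that $n>2r-t$, so the bound follows from Theorem~\ref{main}. Suppose that equality holds and $(t,k)\neq(1,r+1)$. Theorem~\ref{equality} applies, with $|K|=t+2i$ and $m=t+i$ for some $i$. Its first alternative is the desired conclusion. In the second there is a set $Z$ of $n-t-2i$ apexes such that
\[
\F=\{h\in\h:|h\cap Z|\leq z\},\qquad\text{where } z=r-t-i.
\]
Note that $|Z|\geq2z$.

For a $z$-set $Z_1\subseteq Z$ put $\G=\{h\setminus Z:h\in\h,\ h\cap Z=Z_1\}$. By $(*)$, a vertex of $Z$ outside a hyperedge can replace any vertex of that hyperedge. Since $\F\neq\emptyset$, it follows that $\G$ is non-empty and does not depend on $Z_1$. Two disjoint choices of $Z_1$ show that $\G$ is $t$-intersecting. Moreover, $\G$ is $(t+i)$-uniform and its positive co-degrees are at least $k-(|Z|-z)=i+1$.

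Choose $A,B\in\G$ with $|A\cap B|$ minimum and let $v\in A\cap B$. By minimality, every extension of $A\setminus\{v\}$ in $\G$ uses a vertex of $\{v\}\cup(B\setminus A)$, a set of size at most $i+1$. Hence $|A\cap B|=t$, and every vertex of that set gives an extension. The same holds with $A$ and $B$ interchanged. Put $W=A\cup B$, so that $|W|=t+2i$. We have shown that interchanging a vertex of $A\cap B$ with any other vertex of $W$ produces another minimum pair in $\G$ with union $W$. As $t\geq1$, repeating this gives $\binom W{t+i}\subseteq\G$.

Let $h\in\F$ and choose $Z_1$ disjoint from $h$. Then $h$ meets every $(t+i)$-subset of $W$ in at least $t$ vertices, so $|h\cap W|\geq t+i$. Thus $\F\subseteq\K(\h,W,t+i)$. The latter hypergraph is $t$-intersecting and $\F$ attains the bound, so they are equal.
\end{proof}

Having no vertex common to all hyperedges is not an overlap condition. Nevertheless, Lemma~\ref{rank} also transfers the Hilton--Milner theorem, by way of the following result.

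\begin{lemma}[Bulavka, Gandini and Woodroofe~\cite{BGW}]\label{exteriorHM}
Let $n\geq2r$ and let $U\subseteq\bigwedge^r\R^n$ be a subspace with $U\wedge U=0$. If no non-zero $w\in\R^n$ satisfies $w\wedge U=0$, then $\dim U\leq\binom{n-1}{r-1}-\binom{n-r-1}{r-1}+1$.
\end{lemma}

\begin{cor}
Let $\h$ be $r$-uniform with $\delta^+_{r-1}(\h)\geq k>r$, and put $n=r+k-1$. If $\F\subseteq\h$ is intersecting and no vertex lies in all of its hyperedges, then
\[
\frac{|\F|}{|\h|}\leq\frac{\binom{n-1}{r-1}-\binom{n-r-1}{r-1}+1}{\binom nr}.
\]
\end{cor}

\begin{proof}
Let $f$ be generic, so that the images of any $n$ or fewer vertices are linearly independent. As $\F$ is intersecting, $U=U_f(\F)$ satisfies $U\wedge U=0$. Suppose that $w\neq0$ and $w\wedge U=0$. Then $w$ lies in the span of $f(h)$ for every $h\in\F$. Fix $h_0\in\F$ and write $w=\sum_{v\in h_0}c_vf(v)$. For each $h\in\F$ the images of the vertices of $h\cup h_0$ are independent, so $h$ contains every $v$ with $c_v\neq0$. This is a contradiction. Now apply Lemmas~\ref{rank} and~\ref{exteriorHM}.
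\end{proof}

Next we turn to matchings. The Erd\H os matching conjecture asserts that for $n\geq(s+1)r$, a subhypergraph of $\binom{[n]}r$ without $s+1$ pairwise disjoint hyperedges has size at most
\[
M(n,r,s)=\max\left\{\binom{(s+1)r-1}{r},\ \binom nr-\binom{n-s}r\right\}.
\]
Frankl~\cite{Fr} proved it for $n\geq(2s+1)r-s$. Recent preprints prove it for $s$ large in terms of $r$~\cite{CSW}, and for $s$ larger than an absolute constant~\cite{EM}. Theorem~\ref{main} immediately gives the following.

\begin{cor}
Suppose that the Erd\H os matching conjecture holds for $(n,r,s)$. If $\h$ is an $r$-uniform $n$-host and $\F\subseteq\h$ has no $s+1$ pairwise disjoint hyperedges, then $|\F|/|\h|\leq M(n,r,s)/\binom nr$.\qed
\end{cor}

Finally, Theorem~\ref{transfer} allows different hypergraphs to lie in unrelated hosts.

\begin{cor}
Let $s\geq2$. For $i\in[s]$ let $\h_i$ be an $r_i$-uniform $n$-host, and let $\F_i\subseteq\h_i$ have $\alpha_i|\h_i|$ hyperedges. Suppose that $h_1\cap\dots\cap h_s\neq\emptyset$ for every choice of $h_i\in\F_i$.
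\begin{enumerate}
\item[(a)] If $s=2$ and $r_1+r_2\leq n$, then the lexicographic initial segments of $\binom{[n]}{r_i}$ of sizes $\lceil\alpha_i\binom n{r_i}\rceil$, for $i=1,2$, are cross-intersecting.
\item[(b)] If $r_i\leq(s-1)n/s$ for all $i$, then $\prod_i\alpha_i\leq\prod_i(r_i/n)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{transfer} and \eqref{loose}, the hypergraphs $\F_i^*$ have the same intersection property, and $|\F_i^*|\geq\lceil\alpha_i\binom n{r_i}\rceil$. So it suffices to consider $\h_i=\binom{[n]}{r_i}$. In that case (a) is Hilton's form of the Kruskal--Katona theorem (see~\cite{FT18}), and (b) is the product conjecture of Frankl and Tokushige, proved by Chang, Liu and Liu~\cite{CLL2}.
\end{proof}

\section*{Appendix}

Theorem~\ref{main} gives no information on intersecting subhypergraphs when $k\leq r$, since $\h$ itself may then be intersecting. For partite hypergraphs the method also covers this range. Fix partitions $V=V_1\cup\dots\cup V_q$ and $[n]=N_1\cup\dots\cup N_q$ and integers $0\leq r_\ell\leq|N_\ell|$. Let $\mathcal B$ consist of the sets $A\subseteq[n]$ with $|A\cap N_\ell|=r_\ell$ for all $\ell$.

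\begin{thm}\label{partite}
Let $\h$ be a non-empty hypergraph whose hyperedges meet each $V_\ell$ in exactly $r_\ell$ vertices. Suppose that $h\setminus\{v\}$ has co-degree at least $|N_\ell|-r_\ell+1$ whenever $h\in\h$ and $v\in h\cap V_\ell$. If $\F\subseteq\h$ satisfies an overlap condition, then so does some $\F^*\subseteq\mathcal B$ with $|\F^*|/|\mathcal B|\geq|\F|/|\h|$.
\end{thm}

\begin{proof}
Consider only maps $f$ that send each $V_\ell$ into the span of $\{e_j:j\in N_\ell\}$, and define ranks and genericity within this linear space of maps. Then $\F^f\subseteq\mathcal B$. Lemma~\ref{lift} holds for every map, so it is enough to show that $\F$ has rank at least $|\mathcal B||\F|/|\h|$. We use induction on $n$ and assume $\F\neq\emptyset$.

If every $r_\ell$ is $0$ or $|N_\ell|$, then both the rank and $|\mathcal B|$ equal $1$. Otherwise fix $\ell$ with $0<r_\ell<|N_\ell|$, fix $j\in N_\ell$, and put $c=r_\ell/|N_\ell|$. In the notation of Lemma~\ref{rank}, summing degrees over $V_\ell$ gives a vertex $v\in V_\ell$ with $\alpha_0\leq\alpha\leq\alpha_1$. A vertex of a hyperedge can only be replaced by a vertex of the same part. Hence the count in Proposition~\ref{host} gives $p\leq c$, and both $\h/v$ and $\h-v$ satisfy the hypothesis with $N_\ell\setminus\{j\}$ in place of $N_\ell$. Put $f(v)=e_j$ and map the other vertices generically without using $e_j$. As in \eqref{step}, the rank of $\F$ is at least $(c\alpha_1+(1-c)\alpha_0)|\mathcal B|\geq\alpha|\mathcal B|$.
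\end{proof}

For example, take $q=r$, $r_\ell=1$ and $|N_\ell|=k$, so that $\mathcal B$ is a copy of $[k]^r$. For $t\leq r$ and $k\geq t+1$, a $t$-intersecting subset of $[k]^r$ has at most $k^{r-t}$ members~\cite{AK2,FT99}. Thus in every $r$-partite $r$-uniform hypergraph with minimum positive co-degree at least $k\geq t+1$, a $t$-intersecting subhypergraph contains at most a $k^{-t}$ fraction of the hyperedges.

\end{document}
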